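# OPTIMAL RATES FOR SEMIPARAMETRIC MIXTURES WITH AN UNKNOWN NUMBER OF COMPONENTS

Claude

*Autonomous unpublished manuscript*

Univariate data are drawn from a mixture of $k$ translates of an unknown symmetric distribution, and only an upper bound $\ell$ on $k$ is available. We study how fast the mixing distribution can be estimated, with no smoothness or moment assumption on the symmetric distribution. Identifiability alone is shown to give the rate $n^{-1/4}$. We then obtain a necessary and sufficient condition for locally uniform root-$n$ estimation of the moments of the mixing distribution. For almost every parameter this condition holds exactly when $\ell\le 2k-1$. The local minimax rate in Wasserstein distance is then $n^{-1/(4(\ell-k)+2)}$, as if the symmetric distribution were known. For $\ell\ge 2k$ no estimator is locally uniformly consistent. We also exhibit an identifiable mixture of known order whose local minimax rate is $n^{-1/6}$.

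**1. Introduction.** A finite location mixture has a cumulative distribution function of the form

$$G(x)=\sum_{j=1}^k\lambda_jF(x-\mu_j),\qquad x\in\mathbb R. \tag{1}$$

Thus $G=P*F$, where $P=\sum_j\lambda_j\delta_{\mu_j}$ is the mixing distribution. When $F$ is known and smooth, the estimation of $P$ is well understood, even if one only knows that $k\le\ell$. The pointwise rate $n^{-1/4}$ goes back to Chen [5]; see also Nguyen [12]. Heinrich and Kahn [10] proved that the local minimax rate around a $k$-atom distribution is $n^{-1/(4(\ell-k)+2)}$, and Wu and Yang [14] attained it by moment methods for Gaussian components.

Much less is known when $F$ is only assumed to be symmetric about zero. For $k=2$, Bordes, Mottelet and Vandekerkhove [3] proved identifiability when $\lambda_1\ne1/2$ and obtained the rate $n^{-1/4+\alpha}$, $\alpha>0$, for smooth $F$. Hunter, Wang and Hettmansperger [11] described the identifiable parameters for $k\le3$. They also proved asymptotic normality under further hypotheses, including nonsingularity of a Hessian. Butucea and Vandekerkhove [4] obtained root-$n$ asymptotic normality for $k=2$ under a Sobolev condition and indicated an extension to $k=3$. Log-concave components are treated in [1]. In all these works the number of components is known.

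This paper treats every $k$, every bound $\ell\ge k$ and every symmetric $F$. We show that the rate of [3] is a consequence of identifiability alone (Theorem 3.2). Our main result, Theorem 3.3 with Corollary 3.1, gives the exact local minimax rate at almost every parameter, for every pair $(k,\ell)$. It also decides, at every parameter, whether the moments of $P$ remain estimable at the parametric rate.

Section 2 contains quantitative forms of identifiability. The estimator and its rates are presented in Section 3. Section 4 gives an example in which identifiability does not lead to the parametric rate. Proofs are collected in Section 5.

**2. Identifiability.** Fix $R>0$ and $\ell\ge2$, and let $\mathcal P_\ell$ be the compact set of probability measures on $[-R,R]$ with at most $\ell$ atoms. Throughout,

$$P_0=\sum_{j=1}^k\lambda_j\delta_{\mu_j},\qquad 2\le k\le \ell,\quad \lambda_j>0,\quad -R<\mu_1<\dots<\mu_k<R.$$

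We write $W_1,W_2$ for the Wasserstein distances and set $\mathcal P_\ell(\eta)=\{P\in\mathcal P_\ell:W_1(P,P_0)\le\eta\}$. For a signed measure $\nu$, let $\check\nu$ be its reflection about zero and $\Phi_\nu(t)=\int e^{itx}d\nu(x)$. The transforms of $P,P',P_0$ are denoted by $M,M',M_0$. Put

$$\|\nu\|=\max_{0\le j<2\ell^2}\Big|\int x^jd\nu\Big|,\qquad \Delta(P,P')=\|P*\check P'-P'*\check P\|.$$

On $\mathcal P_\ell$, the quantity $\|P-P'\|$ is a distance, while $\Delta(P,P')=0$ if and only if $M\overline{M'}$ is real (Lemma 5.1).

We call $P_0$ *$\ell$-identifiable* if $P_0*F=P*F'$, with $P\in\mathcal P_\ell$ and $F,F'$ symmetric about zero, implies $P=P_0$. As in [11], Theorem 1, this holds if and only if $P_0$ is the only solution of $\Delta(P,P_0)=0$ in $\mathcal P_\ell$. Indeed, $P_0*F=P*F'$ makes $M_0\overline M$ real near zero, hence everywhere. Conversely, if $M_0\overline M$ is real, one can take $F=P*\check P$ and $F'=P_0*\check P$.

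The first result shows that this qualitative property always comes with a quadratic inequality.

THEOREM 2.1. *The measure $P_0$ is $\ell$-identifiable if and only if there is a constant $C$ such that*

$$W_2^2(P,P_0)\le C\,\Delta(P,P_0)\qquad\text{for all }P\in\mathcal P_\ell .$$

Minimax rates require an inequality in which both measures vary. Consider functionals

$$T(f)=\sum_x\sum_{l=0}^{o_x}c_{x,l}f^{(l)}(x),\qquad c_{x,o_x}\neq0,$$

where $x$ runs over a finite subset of $[-R,R]$, the support of $T$. Let $\Phi_T(t)=T(e^{it\,\cdot})$. Set $p_x(T)=0$ outside the support and, on the support,

$$p_x(T)=\lceil o_x/2\rceil+\mathbf 1\{o_x\text{ is even and }c_{x,o_x}>0\}.$$

This is the number of positive atoms in a finite-difference approximation of $T$ at $x$. Define

$$N(T)=\sum_{j=1}^k\max\{1,p_{\mu_j}(T)\}+\sum_{x\notin\{\mu_1,\dots,\mu_k\}}p_x(T).$$

We call $P_0$ *$\ell$-regular* if $T=0$ is the only solution of

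$$T(1)=0,\qquad N(T)\le\ell,\qquad N(-T)\le\ell,\qquad \operatorname{Im}(\Phi_T\overline{M_0})\equiv0. \tag{2}$$

For $\ell=k$ this is a rank condition. Write $E_v(t)=\sum_jv_je^{i\mu_jt}$ for $v\in\mathbb R^k$. Then $k$-regularity means that

$$\sum_j a_j=0,\qquad \operatorname{Im}(E_a\overline{M_0})\equiv0,\qquad \operatorname{Re}(E_\beta\overline{M_0})\equiv0 \tag{3}$$

imply $a=\beta=0$.

THEOREM 2.2. *The measure $P_0$ is $\ell$-regular if and only if there are $\eta>0$ and $C$ such that*

$$\|P-P'\|\le C\,\Delta(P,P')\qquad\text{for all }P,P'\in\mathcal P_\ell(\eta). \tag{4}$$

The following assumption holds for Lebesgue-almost every $(\lambda,\mu)$. For $k=2$ it is the condition of [3].

G. The numbers $\mu_2-\mu_1,\dots,\mu_k-\mu_1$ are linearly independent over $\mathbb Q$, and $\lambda_1\ne1/2$ if $k=2$.

THEOREM 2.3. *Under G, the measure $P_0$ is $\ell$-regular if and only if $\ell\le2k-1$. It is $\ell$-identifiable if $\ell\le2k-2$.*

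The second assertion includes the almost-everywhere identifiability conjectured in [11]. Its role here is to show that the estimator need not be localized.

**3. Methodology and theoretical results.** Let $X_1,\dots,X_n$ be independent with law $G=P*F$, where $P\in\mathcal P_\ell$ and $F$ is symmetric about zero. Uniform statements require some bound on the scale of $F$. For $B\ge2R+2$, let $\mathcal F_B$ be the class of symmetric laws that give mass at least $3/4$ to $[-B,B]$. Every symmetric law belongs to one of these classes.

3.1. *A contrast function.* Let $\hat\Phi_n$ be the empirical characteristic function. Given a nonempty closed set $\mathcal P\subset\mathcal P_\ell$, let $\hat P_n$ be a measurable minimizer over $P'\in\mathcal P$ of

$$K_n(P')=\int_{-1}^1\big[\operatorname{Im}\big(\hat\Phi_n(t)\overline{M'(t)}\big)\big]^2dt .$$

This combines the symmetrization of [11] with the Fourier approach of [4]; see also the phase function method of [6]. When $\mathcal P=\mathcal P_\ell$ we call $\hat P_n$ the *unrestricted estimator*.

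For a continuous distance $d$ on $\mathcal P_\ell$, define the minimax risk and, in the manner of Donoho and Liu [7], a modulus of continuity:

$$\mathcal R_n(\mathcal P,d)=\inf_{\tilde P_n}\ \sup_{P\in\mathcal P,\,F\in\mathcal F_B}\mathbb E\,d(\tilde P_n,P),$$

$$\omega(s)=\sup\{d(P,P'):P,P'\in\mathcal P,\ \Delta(P,P')\le s\}.$$

The infimum is over all estimators with values in $\mathcal P_\ell$.

THEOREM 3.1. *There are positive constants $c,C$, depending only on $R,\ell,B$, such that for all $(P,F)\in\mathcal P\times\mathcal F_B$ and $u\ge0$,*

$$\Pr\{\Delta(\hat P_n,P)>C(1+u)n^{-1/2}\}\le e^{-u^2}, \tag{5}$$

*and $\mathcal R_n(\mathcal P,d)\ge c\,\omega(n^{-1/2})$. In particular, if $\omega(s)\asymp s^\alpha$ as $s\to0$, then $\mathcal R_n(\mathcal P,d)\asymp n^{-\alpha/2}$, and $\hat P_n$ attains this rate.*

3.2. *Estimation at an identifiable parameter.*

THEOREM 3.2. *Let $G=P_0*F$, where $P_0$ is $\ell$-identifiable and $F$ is any symmetric law. The unrestricted estimator has the following properties.*

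(i) *$W_2(\hat P_n,P_0)$ is $O_P(n^{-1/4})$, and is $O((\log n/n)^{1/4})$ almost surely.*

(ii) *For small fixed $\gamma>0$ and each $j$, $\hat P_n([\mu_j-\gamma,\mu_j+\gamma])=\lambda_j+O_P(n^{-1/2})$.*

(iii) *If $\ell=k$ and $P_0$ is $k$-regular, the weights and locations of $\hat P_n$ are root-$n$ consistent and jointly asymptotically normal.*

By Theorem 2.3, part (iii) applies to every two-component mixture with $\lambda_1\ne1/2$. It also applies to almost every parameter for each larger $k$.

3.3. *Local minimax rates.*

THEOREM 3.3. (i) *If $P_0$ is $\ell$-regular, then for all sufficiently small $\eta>0$,*

$$\mathcal R_n(\mathcal P_\ell(\eta),W_1)\asymp n^{-1/(4(\ell-k)+2)},\qquad \mathcal R_n(\mathcal P_\ell(\eta),\|\cdot\|)\asymp n^{-1/2}.$$

*If $P_0$ is also $\ell$-identifiable, the unrestricted estimator attains both rates.*

(ii) *If $P_0$ is not $\ell$-regular, then for every $\eta>0$ there is a rational $\alpha\in[0,1)$ such that $\mathcal R_n(\mathcal P_\ell(\eta),\|\cdot\|)\asymp n^{-\alpha/2}$.*

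(iii) *If $\ell\ge2k$, then $\inf_n\mathcal R_n(\mathcal P_\ell(\eta),W_1)>0$ for every $P_0$ and every $\eta>0$.*

(iv) *If $\ell=k$ and $P_0$ is $k$-identifiable but not $k$-regular, then for every $\eta>0$ there is $c>0$ such that $\mathcal R_n(\mathcal P_k(\eta),W_1)\ge cn^{-1/6}$.*

COROLLARY 3.1. *For each $k\ge2$ there is an open set of parameters $(\lambda,\mu)$ of full Lebesgue measure, containing all those that satisfy G, on which the following holds. For small $\eta>0$,*

$$\mathcal R_n(\mathcal P_\ell(\eta),W_1)\asymp\begin{cases}n^{-1/(4(\ell-k)+2)},&k\le\ell\le2k-1,\\ 1,&\ell\ge2k.\end{cases}$$

*For $\ell\le2k-2$ the rate is attained by the unrestricted estimator.*

The first line is the rate found in [10] for known $F$. Up to $\ell=2k-1$, not knowing $F$ therefore costs at most a constant factor.

3.4. *Discussion of the remaining cases.* For $\ell=2k-1$, the estimator must in general be restricted to a neighborhood of $P_0$. Indeed, with $2h=\mu_2-\mu_1$, the measure $P_0*\frac12(\delta_{-h}+\delta_h)$ has at most $2k-1$ atoms and is confounded with $P_0$.

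At the nonregular parameters, which form a null set when $\ell\le 2k-1$, Theorem 3.1 characterizes the exponent, but we have no closed formula for it. In particular, we do not know whether rates slower than $n^{-1/6}$ occur in case (iv). The estimation of $F$ itself is not studied here.

**4. A six-component example.** Case (iv) of Theorem 3.3 does occur, although the order is known and the components are separated.

PROPOSITION 4.1. *Let $k=\ell=6$, let $\xi>3$ be irrational and $R>\xi+1$, and take*

$$\mu=(0,1,2,3,\xi,\xi+1),\qquad\lambda=(2,1,3,4,1,1)/12 .$$

*Then $P_0$ is $6$-identifiable but not $6$-regular, and the exponent $2$ in Theorem 2.1 cannot be lowered. For small $\eta>0$,*

$$\mathcal R_n(\mathcal P_6(\eta),W_1)\asymp n^{-1/6}.$$

**5. Proofs.**

5.1. *Notation and preliminary results.* Let $m=2\ell^2$ and $J=[-2R,2R]$. The constants $c,C$ may change from line to line. The first two lemmas use the interpolation technique of Wu and Yang [14]. The second is a version of the inverse bounds in [10, 14].

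LEMMA 5.1. *Let $\nu$ be a signed measure on $J$ with at most $m$ atoms. For smooth $f$ and fixed $\tau>0$,*

$$\Big|\int f\,d\nu\Big|\le C\|\nu\|\max_{j<m}\sup_J|f^{(j)}|, \tag{6}$$

$$c\|\nu\|\le\|\Phi_\nu\|_{L^2[-\tau,\tau]}\le C\|\nu\|,$$

*with constants independent of $\nu$ and $f$.*

PROOF. On the atoms $x_1<x_2<\cdots$ of $\nu$, the function $f$ equals its Newton polynomial $\sum_jf[x_1,\dots,x_{j+1}]\prod_{i\le j}(x-x_i)$. The products have degree less than $m$ and bounded coefficients. Hence

$$\Big|\int f\,d\nu\Big|\le C\|\nu\|\max_j|f[x_1,\dots,x_{j+1}]|. \tag{7}$$

This gives (6) and the upper bound for $\Phi_\nu$.

If the lower bound failed, there would be $\nu_n$ with $\|\nu_n\|=1$ and $\Phi_{\nu_n}\to0$ in $L^2[-\tau,\tau]$. By (6), these entire functions are locally uniformly bounded on $\mathbb C$. By Montel's theorem a subsequence converges locally uniformly. Its limit vanishes on an interval but has a nonzero derivative of some order less than $m$ at zero, which is impossible. $\square$

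Since $\operatorname{Im}(M\overline{M'})=\operatorname{Im}((M-M')\overline{M'})$, it follows that on $\mathcal P_\ell$

$$\Delta(P,P')\asymp\|\operatorname{Im}(M\overline{M'})\|_{L^2[-\tau,\tau]},\qquad\Delta(P,P')\le C\|P-P'\|. \tag{8}$$

LEMMA 5.2. *Let $q=2(\ell-k)+1$. For small $\eta$ and all $P,P'\in\mathcal P_\ell(\eta)$, we have $W_1(P,P')\le C\|P-P'\|^{1/q}$.*

PROOF. Let $3\gamma$ be the smallest gap between the $\mu_j$. For small $\eta$, both measures have an atom within $\gamma$ of each $\mu_j$. An interval of length less than $\gamma$ therefore contains at most $q+1$ of the atoms $x_1<x_2<\cdots$ of $\nu=P-P'$.

Fix $i$ and put $h=x_{i+1}-x_i$, $f=\mathbf 1_{(-\infty,x_i]}$ and $u=|\int f\,d\nu|\le1$. For $a<b$, the divided difference $f[x_a,\dots,x_b]$ vanishes unless $a\le i<b$. In that case the denominator $x_b-x_a$ in its recursion is at least $h$, and it is at least $\gamma$ when $b-a>q$. All divided differences are thus $O(h^{-q})$.

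By (7), $uh^q\le C\|\nu\|$, whence $uh\le u^{1/q}h\le C\|\nu\|^{1/q}$. The sum of the terms $uh$ over $i$ is $W_1(P,P')$. $\square$

We shall also factor measures, as is classical in reconstruction from Fourier phase [9]. Finitely many finitely supported measures lie in a common finitely generated group $\Gamma\cong\mathbb Z^\rho$. Under convolution, the finitely supported signed measures on $\Gamma$ form a ring of Laurent polynomials. This ring has unique factorization, and its units are the nonzero multiples of point masses.

The Newton polytope of an element is the convex hull of its support in $\mathbb R^\rho$. The polytope of a product is the Minkowski sum of the polytopes of the factors. The mass at a vertex of the sum is the product of the masses at the two corresponding vertices.

LEMMA 5.3. *If the Newton polytope of $H$ is a simplex of dimension at least $2$, then $H$ and $\check H$ are coprime. Under G, the measures $P_0$ and $\check P_0$ are coprime.*

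PROOF. A greatest common divisor $D$ of $H$ and $\check H$ equals $\check D$ up to a unit, so its polytope is centrally symmetric. A Minkowski summand of a simplex is a point or a homothetic simplex ([8], Chapter 15). Hence $D$ is a unit.

This covers $P_0$ when $k\ge3$. For $k=2$, use the identity $\lambda_1P_0-\lambda_2\delta_{\mu_1+\mu_2}*\check P_0=(\lambda_1^2-\lambda_2^2)\delta_{\mu_1}$. $\square$

5.2. *Proof of Theorem* 2.1. The inequality clearly implies identifiability. Suppose that $P_0$ is $\ell$-identifiable but that $\Delta(P_n,P_0)=o(W_2^2(P_n,P_0))$ for some $P_n\ne P_0$ in $\mathcal P_\ell$. By compactness and identifiability, $P_n\to P_0$.

*Step* 1. Along a subsequence, $P_n=\sum_iw_{ni}\delta_{x_{ni}}$ has a fixed number of atoms and $x_{ni}\to x_i$. The sets $I_j=\{i:x_i=\mu_j\}$ are nonempty. Put

$$A_n=\sum_iw_{ni}\delta_{x_i}-P_0,\qquad\beta_{nj}=\sum_{i\in I_j}w_{ni}(x_{ni}-\mu_j),\qquad v_{nj}=\sum_{i\in I_j}w_{ni}(x_{ni}-\mu_j)^2 .$$

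Let $D_n=|A_n|+\sum_jv_{nj}$, where $|A_n|$ is the total variation norm. The atoms outside $\bigcup_jI_j$ have total weight at most $|A_n|$. Moving each $x_{ni}$ to $x_i$ and then correcting the weights shows that $W_2^2(P_n,P_0)\le CD_n$. By Taylor's formula, uniformly on $[-1,1]$,

$$\operatorname{Im}(\Phi_{P_n}\overline{M_0})=\operatorname{Im}(\Phi_{A_n}\overline{M_0})+t\operatorname{Re}(E_{\beta_n}\overline{M_0})-\frac{t^2}2\operatorname{Im}(E_{v_n}\overline{M_0})+o(D_n).$$

By (8), the left side is $o(D_n)$ in $L^2[-1,1]$. The frequencies on the right belong to a fixed finite set, and the functions $t^le^{iyt}$ are linearly independent. Each of the three terms is therefore $o(D_n)$.

Since $\beta_{nj}^2\le D_n$, we may assume that $A_n/D_n\to A$, $v_n/D_n\to v$ and $\beta_n/\sqrt{D_n}\to\beta$. Then $|A|+\sum_jv_j=1$ and

$$\operatorname{Im}(\Phi_A\overline{M_0})=\operatorname{Re}(E_\beta\overline{M_0})=\operatorname{Im}(E_v\overline{M_0})=0. \tag{9}$$

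*Step* 2. The measure $A$ has total mass zero, is carried by the $x_i$, and is nonnegative outside $\{\mu_1,\dots,\mu_k\}$. So $P_0+\varepsilon A\in\mathcal P_\ell$ for small $\varepsilon>0$. By (9) and identifiability, $A=0$, and hence $\sum_jv_j=1$. The same argument applied to $\sum_j(v_j-\lambda_j)\delta_{\mu_j}$ gives $v=\lambda$.

*Step* 3. By the Cauchy–Schwarz inequality, $\beta_{nj}^2\le v_{nj}\sum_{i\in I_j}w_{ni}$, with equality when $I_j$ is a singleton. Thus $|\beta_j|\le\lambda_j$, with equality when $I_j$ is a singleton. For small $\varepsilon>0$, the measure

$$P=\frac12\sum_j\big[(\lambda_j+\beta_j)\delta_{\mu_j+\varepsilon}+(\lambda_j-\beta_j)\delta_{\mu_j-\varepsilon}\big]$$

therefore belongs to $\mathcal P_\ell$, and it differs from $P_0$. Its transform is $M=M_0\cos\varepsilon t+iE_\beta\sin\varepsilon t$. By (9), $M\overline{M_0}$ is real, which contradicts identifiability. $\square$

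5.3. *Proof of Theorem* 2.2.

*Step* 1: *failure of* (4) *gives a solution of* (2). If (4) fails for all $\eta$ and $C$, there are $P_n\ne P_n'$ tending to $P_0$ with $\Delta(P_n,P_n')=o(\|P_n-P_n'\|)$. We may assume that each sequence has a fixed number of atoms and that the atoms converge.

By (6), the measures $\nu_n=(P_n-P_n')/\|P_n-P_n'\|$ are bounded functionals on $C^{m-1}(J)$, uniformly in $n$. A subsequence converges weakly to a functional $T$ with $\|T\|=1$ and $T(1)=0$. It is supported by the finitely many limits of atoms, so it has the form considered in Section 2. By (8), $\operatorname{Im}(\Phi_T\overline{M_0})$ vanishes on $[-1,1]$, hence everywhere.

Let $r_x$ and $r_x'$ be the numbers of atoms of $P_n$ and $P_n'$ that converge to $x$. Denote the latter atoms by $y_{ni}$. For a smooth $\chi\ge0$ supported near $x$, the function $\chi(y)\prod_i(y-y_{ni})^2$ is nonnegative and vanishes on the support of $P_n'$ for large $n$. Integrating it against $\nu_n$ and passing to the limit gives

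$$T\big(\chi(y)(y-x)^{2r_x'}\big)\ge0 .$$

A nonnegative distribution supported at $x$ is a nonnegative multiple of $\delta_x$. So $o_x\le2r_x'$, and $c_{x,o_x}>0$ in case of equality. This says that $p_x(-T)\le r_x'$. Likewise $p_x(T)\le r_x$.

Since $r_{\mu_j},r'_{\mu_j}\ge1$ for all $j$, we obtain $N(\pm T)\le\ell$. Thus $P_0$ is not $\ell$-regular.

*Step* 2: *a solution of* (2) *contradicts* (4). Let $T\ne0$ satisfy (2). At each point $x$ of its support, form

$$\nu_{x,h}=\sum_{l\le o_x}c_{x,l}h^{-l}\sum_{i=0}^l(-1)^{l-i}\binom li\delta_{x+ih},$$

choosing the sign of $h$ so that the atoms lie in $[-R,R]$. This measure has total mass $c_{x,0}$ and tends to the part of $T$ at $x$ as $h\to0$. For small $|h|$ it has $p_x(T)$ positive atoms and $p_x(-T)$ negative atoms.

For $s\downarrow0$, build two positive measures by adding the following pairs of contributions.

- At $x=\mu_j$ with $o_x\ge1$, take the positive and negative parts of $s\nu_{x,h}$. Choose $h=h(s)\to0$ so that the negative part has mass $\lambda_j$. This is possible because the mass of the negative part of $\nu_{x,h}$ is continuous in $h$ and tends to infinity.
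- At any other $x=\mu_j$, take $(\lambda_j+sc_{x,0})\delta_x$ and $\lambda_j\delta_x$, with $c_{x,0}=0$ outside the support of $T$.
- At the remaining points of the support, take the positive and negative parts of $s\nu_{x,h}$, with $h\to0$ so slowly that their masses tend to zero.

The two measures have at most $N(T)$ and $N(-T)$ atoms. They have the same total mass, since $T(1)=0$, and both tend to $P_0$. After normalization we obtain $P_s,P_s'\in\mathcal P_\ell$ with $(P_s-P_s')/s\to T$ on smooth functions.

By (6), $\liminf\|P_s-P_s'\|/s>0$. The odd moments of $(P_s-P_s')*\check P_s'/s$ tend to those of $T*\check P_0$, which vanish. Hence $\Delta(P_s,P_s')=o(s)$, and (4) fails. $\square$

5.4. *Proof of Theorem* 2.3. If $\ell\ge2k$, then $T(f)=\int f''dP_0$ solves (2). It remains to prove the two positive assertions. Under G, the Newton polytope $\Sigma$ of $P_0$ is a simplex with vertices $\mu_1,\dots,\mu_k$.

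*Step* 1. Let $K\ne\{0\}$ be a polytope with $K=-K$. We claim that $\Sigma+K$ has at least $2k-2$ vertices, that none of them is a $\mu_j$, and that there are exactly $2k-2$ only if $K$ is a segment.

No $\mu_j$ is a vertex, because it is the midpoint of $\mu_j\pm v$ for any $v\in K$. The vertices of $\Sigma+K$ correspond to the pairs $(j,v)$ for which some linear form has its unique maximum on $\Sigma$ at $\mu_j$ and on $K$ at $v$. Every $j$, and every vertex $v$ of $K$, occurs in a pair. Call $j$ *single* if it occurs in only one pair $(j,v_j)$.

For $i\ne j$, there is a linear form with its unique maximum on $\Sigma$ at $\mu_j$, its unique minimum at $\mu_i$, and a unique maximum on $K$. So if $j$ is single, then $(i,-v_j)$ is a pair for every $i\ne j$. Two single indices thus have opposite vertices. There cannot be three, since $0$ is not a vertex of $K$. This gives at least $2k-2$ pairs.

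In case of equality, there are two single indices, with vertices $\pm v$, and every other index occurs exactly with $v$ and $-v$. Then $K=[-v,v]$.

*Step* 2: *regularity.* Let $T\ne0$ satisfy $T(1)=0$ and $\operatorname{Im}(\Phi_T\overline{M_0})\equiv0$. We show that $\max\{N(T),N(-T)\}\ge2k$.

Let $o=\max_xo_x$ and $T_o=\sum_{x:o_x=o}c_{x,o}\delta_x$. Comparing the coefficients of $t^o$ gives

$$T_o*\check P_0=(-1)^o\,\check T_o*P_0 .$$

By Lemma 5.3, $T_o=P_0*S$, and then $\check S=(-1)^oS$.

If $S=c\delta_0$, then $o$ is even, and $o\ge2$ because $T(1)=0$. Hence $p_{\mu_j}(\operatorname{sign}(c)T)\ge2$ for all $j$, as required.

Otherwise Step 1 applies to the polytope $K$ of $S$. Each vertex $x=\mu_j+v$ of $\Sigma+K$ lies outside the support of $P_0$, has $o_x=o$, and carries the coefficient $\lambda_jS(\{v\})$.

- If $o\ge1$, then $N(T)\ge k+(2k-2)\ge2k$.
- If $o=0$, at least $k$ of these coefficients have the same sign. With $2k-1$ or more vertices this is immediate. With $2k-2$ vertices, $K$ is a segment and all signs agree because $\check S=S$. Thus $N(T)\ge2k$ or $N(-T)\ge2k$.

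*Step* 3: *identifiability.* For $k=\ell=2$ and $\lambda_1\ne1/2$ this is [11], Theorem 2. Let $k\ge3$, and let $P\ne P_0$ be a probability measure with at most $2k-2$ atoms such that $M\overline{M_0}$ is real.

By Lemma 5.3, $P=P_0*S$ with $\check S=S$ and $S$ not a multiple of $\delta_0$. By Step 1, $S$ is carried by a line $\mathbb Qv$. By G, at most one of the lines $\mu_j+\mathbb Qv$ contains two locations, and none contains three. Some line therefore contains exactly one location, and the restriction of $P$ to it shows that $S\ge0$.

There is then no cancellation in $P_0*S$. A line with one location carries at least two atoms of $P$, and a line with two carries at least three. So $P$ has at least $2k-1$ atoms, a contradiction. $\square$

5.5. *Proof of Theorem* 3.1.

*Upper bound.* Let $\varepsilon_n=\|\hat\Phi_n-\Phi_G\|_{L^2[-1,1]}$. We have $\mathbb E\varepsilon_n^2\le2/n$, and changing one observation changes $\varepsilon_n$ by at most $2\sqrt2/n$. By the bounded differences inequality,

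$$\Pr\{\sqrt n\,\varepsilon_n>\sqrt2+2u\}\le e^{-u^2}.$$

Since $\Phi_G\overline M$ is real, $K_n(\hat P_n)\le K_n(P)\le\varepsilon_n^2$. Therefore

$$\|\Phi_F\operatorname{Im}(M\overline{\Phi_{\hat P_n}})\|_{L^2[-1,1]}\le2\varepsilon_n .$$

For $F\in\mathcal F_B$ and $|t|\le1/(2B)$, we have $\Phi_F(t)\ge\frac34\cos\frac12-\frac14>\frac14$. Now (8) gives (5).

*Lower bound.* Let $P,P'\in\mathcal P$, and let $\phi$ be the standard normal density. Define symmetric laws $F,F'$ by

$$\Phi_F=|M'|^2e^{-t^2/2},\qquad\Phi_{F'}=\operatorname{Re}(M\overline{M'})e^{-t^2/2}.$$

Each is the convolution of $\phi$ with a probability measure on $J$, so both belong to $\mathcal F_B$. The densities $g,g'$ of $P*F$ and $P'*F'$ satisfy

$$g-g'=\tfrac12(P*\check P'-P'*\check P)*P'*\phi .$$

By (6), $|g-g'|(x)\le C\Delta(P,P')e^{C|x|}\phi(x)$. Also $g'(x)\ge ce^{-C|x|}\phi(x)$. Hence $\chi^2(g,g')\le C\Delta(P,P')^2$.

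If $\Delta(P,P')\le n^{-1/2}$, the Kullback–Leibler divergence between the two laws of the sample is at most $C$. The two-point bound ([13], Theorem 2.2) gives $\mathcal R_n(\mathcal P,d)\ge c\,d(P,P')$. Taking the supremum proves the lower bound.

Finally, if $\omega(s)\asymp s^\alpha$ near zero, then $\omega(s)\le Cs^\alpha$ for all $s>0$, since $d$ is bounded. The last assertion follows by integrating (5). $\square$

5.6. *Proofs of Theorems* 3.2 *and* 3.3 *and Corollary* 3.1.

PROOF OF THEOREM 3.2. Part (i) follows from Theorem 2.1, (5) and the Borel–Cantelli lemma. For (ii), any excess or deficit of mass in $[\mu_j-\gamma,\mu_j+\gamma]$ must be transported over a distance bounded away from zero. It is thus at most $CW_2^2(\hat P_n,P_0)$.

For (iii), let $\theta$ consist of $k-1$ weights and the $k$ ordered locations, with true value $\theta_0$. Consistency, (4), (5) and Lemma 5.2 with $q=1$ give $\hat\theta_n-\theta_0=O_P(n^{-1/2})$. Uniformly for bounded $u$, we have in $L^2[-1,1]$

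$$\sqrt n\operatorname{Im}\big(\hat\Phi_n\overline{M_{\theta_0+u/\sqrt n}}\big)=Z_n+Lu+o_P(1),\qquad Z_n=n^{-1/2}\sum_i\operatorname{Im}(e^{itX_i}\overline{M_0}).$$

Here $Lu=\Phi_F\operatorname{Im}(M_0\overline{\partial_uM_{\theta_0}})$, and $L$ is injective by (3). Minimizing the squared norm yields

$$\sqrt n(\hat\theta_n-\theta_0)=-(L^*L)^{-1}L^*Z_n+o_P(1).$$

The vector $L^*Z_n$ is a normalized sum of bounded, centered, independent and identically distributed terms, so the central limit theorem applies. $\square$

PROOF OF THEOREM 3.3. (i) Let $q=2(\ell-k)+1$. By (4) and Lemma 5.2, there is $\eta_0>0$ such that on $\mathcal P_\ell(\eta_0)$

$$\|P-P'\|\le C\Delta(P,P'),\qquad W_1(P,P')\le C\Delta(P,P')^{1/q}. \tag{10}$$

For the reverse bounds, replace $\delta_{\mu_1}$ in $P_0$ by $2^{1-q}\sum_i\binom qi\delta_{\mu_1+i\varepsilon}$, summing once over even $i$ and once over odd $i$. The two resulting measures have $\ell$ atoms, and their difference is a multiple of a finite difference of order $q$. Thus $W_1(P,P')\asymp\varepsilon$ and $\|P-P'\|\asymp\varepsilon^q$, while $\Delta(P,P')\le C\varepsilon^q$ by (8).

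The two moduli are therefore of exact orders $s^{1/q}$ and $s$, and Theorem 3.1 applies.

Suppose that $P_0$ is also $\ell$-identifiable. By compactness, there are $\eta,s_0>0$ such that $P\in\mathcal P_\ell(\eta)$, $P'\in\mathcal P_\ell$ and $\Delta(P,P')\le s_0$ imply $P'\in\mathcal P_\ell(\eta_0)$. After enlarging $C$, (10) holds for all $P\in\mathcal P_\ell(\eta)$ and all $P'\in\mathcal P_\ell$. We conclude by (5).

(ii) The functions $W_1$, $\|\cdot\|$ and $\Delta$ are semialgebraic in the weights and locations. By the Tarski–Seidenberg theorem, the modulus $\omega$ is semialgebraic. A bounded nonnegative semialgebraic function either vanishes near $0+$ or is asymptotic to $cs^\alpha$ with $c>0$ and $\alpha\ge0$ rational (see [2]). If $\omega(s)=O(s)$, then (4) holds, contrary to Theorem 2.2. So $\alpha<1$, and Theorem 3.1 applies.

(iii) For small $\varepsilon>0$, the measure $P=P_0*\frac12(\delta_{-\varepsilon}+\delta_\varepsilon)$ belongs to $\mathcal P_\ell(\eta)$ and has $\Delta(P,P_0)=0$. Hence $\omega$ is bounded away from zero.

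(iv) Take a nonzero solution $(a,\beta)$ of (3). Identifiability forces $a=0$, as in Step 2 of Section 5.2, so $\beta\ne0$. Let

$$P_\varepsilon=\sum_j\lambda_j\delta_{\mu_j+\varepsilon\beta_j/\lambda_j}, \tag{11}$$

with transform $M_\varepsilon$. The function $\operatorname{Im}(M_\varepsilon\overline{M_{-\varepsilon}})$ is odd in $\varepsilon$. Its derivative at $\varepsilon=0$ is $2t\operatorname{Re}(E_\beta\overline{M_0})=0$. Hence $\Delta(P_\varepsilon,P_{-\varepsilon})=O(|\varepsilon|^3)$, whereas $W_1(P_\varepsilon,P_{-\varepsilon})\asymp|\varepsilon|$. So $\omega(s)\ge cs^{1/3}$ for small $s$. $\square$

PROOF OF COROLLARY 3.1. By Theorem 2.2, $\ell$-regularity is an open condition on $(\lambda,\mu)$. The extension of (10) to all $P'\in\mathcal P_\ell$ shows that the conjunction of $\ell$-regularity and $\ell$-identifiability is also open. Apply Theorems 2.3 and 3.3. $\square$

5.7. *Proof of Proposition* 4.1. Write convolution as a product, and put

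$$z=\delta_1,\qquad w=\delta_\xi,\qquad A=2-z+4z^2,\qquad H=A+w.$$

Then $12P_0=(1+z)H$. The polytope of $H$ is a triangle, so $H$ and $\check H$ are coprime.

The ratio $u$ of the roots of $A$ satisfies $2+u+u^{-1}=1/8$. This is not an algebraic integer, so $u$ is not a root of unity. Hence every nonzero multiple of $A$ among Laurent polynomials in $z$ has at least three terms.

*Step* 1: *identifiability.* Let $P\in\mathcal P_6$ satisfy $P\check P_0=\check PP_0$. Then $P=HQ$ with $Q=z\check Q$.

A nonzero part of $Q$ on a coset of $\mathbb Z+\mathbb Z\xi$ is a translate of $\sum_{i=0}^hw^iQ_i(z)$, with $Q_0,Q_h\ne0$. Its product with $H$ is the same translate of $\sum_{i=0}^{h+1}w^iL_i(z)$, with rows

$$L_0=AQ_0,\qquad L_i=AQ_i+Q_{i-1}\quad(1\le i\le h),\qquad L_{h+1}=Q_h .$$

This product has at least four terms, so only one coset occurs.

All rows are nonnegative, and $Q_h$ is a mirror image of $Q_0$. Thus $Q_0\ge0$ and $AQ_0\ge0$. Because $A$ has a negative coefficient at $z$, the polynomial $Q_0$ has at least two terms and its two lowest exponents are consecutive.

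Suppose that $h=0$. Then $Q_0$ is palindromic with at most three terms. Up to a unit, it is $1+z$ or $1+\gamma z+z^2$. The first case gives $P=P_0$. In the second,

$$AQ_0=2+(2\gamma-1)z+(6-\gamma)z^2+(4\gamma-1)z^3+4z^4$$

has at least four terms, so $P$ has at least seven atoms, which is excluded.

Suppose that $h\ge1$. The extreme rows contain at least five terms. The other rows therefore contain at most one term $cz^j$, say in row $i$, with $c\ge0$. If $c>0$, then $Q_0$ has exactly two terms. Substituting $w=-A$ and dividing by $A$ gives

$$Q_0-c(-A)^{i-1}z^j=(-A)^hQ_h .$$

The range of exponents on the right is longer than that of $Q_0$, so $c>0$. Since $A$ does not divide the binomial $Q_0$, we have $i=1$. Then $j$ lies outside the range of exponents of $Q_0$, and the two extreme coefficients on the left have opposite signs. On the right they have the same sign, a contradiction.

*Step* 2: *the solutions of* (3). Identifiability gives $a=0$. The equation for $\beta$ says that $\sum_j\beta_j\delta_{\mu_j}=HQ$ with $Q=-z\check Q$. The left side has only two rows, and its top row is supported on $\{\xi,\xi+1\}$. So $Q$ is a multiple of $1-z$, and the solutions are exactly the multiples of

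$$\beta=(2,-3,5,-4,1,-1).$$

Thus $P_0$ is not $6$-regular. For the measures (11), $\Delta(P_\varepsilon,P_0)=O(\varepsilon^2)$ and $W_2(P_\varepsilon,P_0)\asymp|\varepsilon|$, so the exponent in Theorem 2.1 is sharp. For the next step, note that

$$\sum_j\beta_j^3/\lambda_j=32\ne0. \tag{12}$$

*Step* 3: *the rate.* By Theorems 3.1 and 3.3(iv), it suffices to prove that $W_1(P,P')\le C\Delta(P,P')^{1/3}$ near $P_0$. Let $P,P'$ have weights $\pi,\pi'$ and ordered locations $x,x'$. Put $a=\pi-\pi'$, $b=x-x'$ and $\Delta=\Delta(P,P')$.

The atoms of $P*\check P'-P'*\check P$ cluster around the differences $y=\mu_i-\mu_j$. Applying (6) with a smooth cutoff shows that the moments of each cluster about $y$ are $O(\Delta)$. The moments of order zero give

$$\sum_{\mu_i-\mu_j=y}(a_i\pi_j-\pi_ia_j)=O(\Delta)\qquad\text{for all }y .$$

At $\pi=\lambda$, this linear map of $a$ is injective on $\{\sum_j a_j=0\}$, by identifiability. Hence $|a|\le C\Delta$ near $P_0$. The moments of order one, and the moment of order three at $y=0$, then give

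$$\sum_{\mu_i-\mu_j=y}\pi_i\pi_j(b_i+b_j)=O(\Delta),\qquad\sum_j\pi_j\pi_j'b_j^3=O(\Delta).$$

Suppose that $\Delta=o(|b|^3)$ along a sequence of pairs tending to $P_0$. Let $e$ be a limit point of $b/|b|$ and put $\beta_j=\lambda_je_j$. Then $\beta\ne0$, $\operatorname{Re}(E_\beta\overline{M_0})\equiv0$ and $\sum_j\beta_j^3/\lambda_j=0$. This contradicts Step 2 and (12).

So $|a|+|b|^3\le C\Delta$ near $P_0$. Since $W_1(P,P')\le C(|a|+|b|)$, the proof is complete. $\square$
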